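\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Plane}{\mathbb{R}^2}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ERNP}{\exists\mathbb{R}^{\mathrm{NP}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{The $(r|p)$-Centroid Problem on the Plane:\\ Exact Complexity and Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The $(r|p)_R$-Centroid Problem on the Plane}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $(r|p)$-centroid problem goes back to the work of Drezner and Hakimi in the early 1980s. A leader opens $p$ facilities on the plane, a follower answers with $r$ facilities, and each of $n$ weighted customers goes to the nearest one. The leader wants to lose as little weight as possible. In the general version, the follower must stay at distance at least $R$ from the leader. When $r$ and $p$ belong to the input and $R=0$, the problem was known to be $\mathrm{\Sigma}_2^p$-hard and to lie in $\exists\forall\mathbb{R}$. No approximation scheme was known.

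We determine the complexity of the problem and show how to approximate it. It is $\ER$-complete for $r=1$, and for general $r$ it is complete for $\ER$ with an NP oracle. Nevertheless, for arbitrary $r$, $p$, $R$ and fixed $\eps>0$, one can find in polynomial time $(1+\eps)p$ facilities that lose at most $1+\eps$ times as much as the best $p$ facilities. The extra facilities are necessary, since without them a ratio below $15/14$ is $\ER$-hard. With only $p$ facilities, we obtain an error of at most an $\eps$ fraction of the market, and a ratio of $1+\eps$ when $R=0$ and $p=O(r)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Competitive location theory began with Hotelling's study of two vendors on a line in 1929 \cite{Hotelling}. Its standard sequential model is due to Drezner \cite{Drezner} and Hakimi \cite{Hakimi83}. A market consists of $n$ customers, each with a weight that measures his buying power. The \emph{leader} places $p$ facilities, and the \emph{follower}, having seen them, places $r$ facilities. A customer goes to the follower exactly when the follower has a strictly closer facility. Finding the follower's best reply is the \emph{medianoid} problem. Finding the placement of the leader that loses the least weight against a best reply is the \emph{$(r|p)$-centroid} problem. Drezner also considered a minimal distance $R\ge0$ that the follower must keep from the leader. We call the resulting problem the \emph{$(r|p)_R$-centroid} problem.

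On the plane, most algorithmic work concerns $r=p=1$. For $R=0$, Hakimi \cite{Hakimi90} obtained an $O(n^2\log n)$ bound. With unit weights this case is the Tukey median problem, which can be solved in $O(n\log n)$ expected time \cite{CHJ}. For general $R$, Drezner showed that an optimal location lies among $O(n^4)$ intersection points of lines and circles, and Yu, Lin, and Lee \cite{YLL} searched these candidates in $O(n^2\log n)$ time. They proposed the problems with many facilities and a distance constraint as the next object of study.

Much less is known for many facilities, even when $R=0$. Davydov, Kochetov, and Plyasunov \cite{DKP} proved that the planar problem is $\mathrm{\Sigma}_2^p$-hard. De Berg, Kisfaludi-Bak, and Mehr \cite{BKM} studied it under the name \emph{one-round discrete Voronoi game}. They also proved $\mathrm{\Sigma}_2^p$-hardness, placed the problem in the class $\exists\forall\mathbb{R}$, and gave polynomial algorithms for constant $r$ and $p$ and for unweighted customers on a line. Paths and trees are treated in \cite{SW}. Banik et al.\ \cite{Banik} and de Berg and van Wordragen \cite{BW} showed that the leader can limit a single follower facility to an $O(1/p)$ fraction of the market. These are worst-case bounds, which do not compare a placement with the optimum of the given instance. To our knowledge, two basic questions have thus remained open: what the complexity of the planar problem is, and whether a nearly optimal placement can be found in polynomial time.

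This paper answers both questions for the $(r|p)_R$-centroid problem.
\begin{itemize}
\item For $r=1$ the problem is complete for $\ER$, the class of the existential theory of the reals, and it is $\ER$-hard to approximate the loss within a ratio below $15/14$ (Theorem~\ref{thm:ER}). For general $r$ it is complete for $\ERNP$ (Theorem~\ref{thm:ERNP}). Both lower bounds hold for $R=0$, which closes the gap left in \cite{BKM,DKP}.
\item For all $r$, $p$, and $R$, one can compute in $n^{O(\eps^{-6})}$ time at most $(1+\eps)p$ facilities whose loss is within a factor $1+\eps$ of the optimum for $p$ facilities (Theorem~\ref{thm:main}).
\item With only $p$ facilities, one can come within an $\eps$ fraction of the total weight in polynomial time (Theorem~\ref{thm:add}). If $R=0$ and $p=O(r)$, which includes the symmetric game $r=p$, there is a polynomial-time approximation scheme in the usual sense (Theorem~\ref{thm:sym}).
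\end{itemize}

All of these results use one view of the game. The leader determines a disc around each customer, and the follower captures the customers whose discs he hits. For the lower bounds, we store real numbers in the radii and force equations by forbidding heavy overlaps. For the algorithm, we spend a few facilities to make all overlaps light. Discs with light overlaps have small separators, and so the game falls apart into small independent games.

Section~\ref{sec:prelim} defines the problem and collects known tools. Section~\ref{sec:hard} proves the completeness results, and Section~\ref{sec:alg} develops the approximation schemes. Section~\ref{sec:concl} closes with some open questions.

\section{Notations and Preliminary Results}\label{sec:prelim}

The input consists of a set $V$ of $n$ rational points on the plane, positive rational weights $w(v)$, a rational $R\ge0$, and positive integers $r$ and $p$. We may assume that $r,p\le n$. For a set $S$, let $W(S)$ be the total weight of $V\cap S$. For a finite set $X$, let $d(v,X)$ be the Euclidean distance from $v$ to $X$, with $d(v,\emptyset)=\infty$.

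Let $D(v|X)$ be the open disc with center $v$ and radius $d(v,X)$. A point $y$ is \emph{feasible} to $X$ if $d(y,X)\ge R$, and it \emph{captures} $v$ if $y\in D(v|X)$. Let $W^*_j(X)$ be the largest weight that at most $j$ feasible points can capture. The \emph{weight loss} of $X$ is $W^*_r(X)$, and
\[
\OPT(p)=\min\{W^*_r(X) \;:\; X\subset\Plane,\ |X|\le p\}.
\]
We abbreviate $\OPT(p)$ as $\OPT$. The decision problem asks whether $\OPT\le W_0$ for a given rational $W_0$. Constants in $O(\cdot)$ are absolute, and running times omit a factor polynomial in the bit length of the input.

We use three simple facts throughout. Adding facilities to $X$ never increases the loss. A customer within distance $R/2$ of $X$ is \emph{safe}, that is, no feasible point captures him. Finally, by crediting each captured customer to one point and keeping the best $j$ points, we get
\begin{equation}\label{eq:sub}
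W^*_k(X)\le (k/j)\,W^*_j(X)\qquad\text{for }1\le j\le k.
\end{equation}

\begin{lemma}\label{lem:pierce}
For a point $o$ and $\rho>0$, there is a set of $O(1)$ rational points that meets every open disc of radius at least $\rho$ whose distance from $o$ is at most $2\rho$.
\end{lemma}
\begin{proof}
Such a disc contains an open disc of radius $\rho$ centered within $3\rho$ of $o$. Take the points within $4\rho$ of $o$ of a rational square grid with spacing in $[\rho/2,\rho]$. \qed
\end{proof}

\begin{lemma}\label{lem:far}
Let $x\in X$. The customers $v$ with $d(v,X)>2R$ and $d(v,x)\le d(v,X)+R$ can all be captured by $O(1)$ points feasible to $X$.
\end{lemma}
\begin{proof}
Every point of the open disc with center $v$ and radius $d(v,X)-R$ is feasible and captures $v$. These discs have radii greater than $R$ and are at distance at most $2R$ from $x$. Apply Lemma~\ref{lem:pierce} with the smallest radius as $\rho$. \qed
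\end{proof}

\subsection{Previous results}

The first tool is a weighted form of the bound of Banik et al. We include a proof, which follows their use of weak nets and $60^\circ$ cones.

\begin{lemma}\label{lem:guard}\textup{\cite{Banik}}
Let $S$ be a weighted point set of total weight $M$, and let $\tau>0$. One can compute in polynomial time a set $Z$ of $O(M/\tau)$ rational points such that the discs $D(v|Z)$, $v\in S$, that contain any one point have total weight at most $\tau$.
\end{lemma}
\begin{proof}
If $M\le\tau$, take $Z=\emptyset$. Otherwise, for $v\in S$ let $K_v$ be the smallest closed disc centered at $v$ that contains weight more than $\tau/6$. Repeatedly select a smallest remaining $K_v$, add to $Z$ a set of $O(1)$ points piercing all remaining discs that meet $K_v$, and discard those discs. Such points are given by Lemma~\ref{lem:pierce}, or by $v$ itself if $K_v=\{v\}$. The selected discs are disjoint, so there are fewer than $6M/\tau$ of them.

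Suppose that a point $y$ captures weight more than $\tau$. Some $60^\circ$ cone with apex $y$ contains captured weight more than $\tau/6$. Let $v$ be the captured point of this cone farthest from $y$. The other captured points of the cone are within $d(v,y)$ of $v$. Hence the radius of $K_v$ is at most $d(v,y)<d(v,Z)$, although $K_v$ meets $Z$. This is a contradiction. \qed
\end{proof}

The second tool underlies the local search method of Mustafa and Ray. The points of a finite set $Q$ inside an open disc induce a connected subgraph of a Delaunay triangulation of $Q$. Applying Frederickson's division to this planar graph, with $B_i$ the set of neighbors of the part $C_i$, gives the following.

\begin{lemma}\label{lem:div}\textup{\cite{Fred,MR}}
For $0<\delta<1$ there is $b=O(\delta^{-2})$ such that every finite set $Q\subset\Plane$ has a partition into a set $B$ and nonempty sets $C_1,\dots,C_l$, together with subsets $B_i\subseteq B$, satisfying the following conditions:
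\begin{enumerate}[(a)]
\item $|C_i\cup B_i|\le b$ for all $i$, and $|B|+\sum_i|B_i|\le\delta|Q|$;
\item an open disc that meets both $C_i$ and $Q\setminus C_i$ also meets $B_i$.
\end{enumerate}
\end{lemma}

The remaining tools are algebraic. A \emph{basic system} is a set of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$, and $\xi_i\xi_j=\xi_l$ over the reals. The class $\ER$ consists of the languages that reduce in polynomial time to the solvability of basic systems. We use the following facts.
\begin{enumerate}[({F}1)]
\item A language is in $\ER$ if and only if it has a polynomial-time verifier on the real RAM, with a certificate of real numbers \cite{EHM}.
\item A solvable basic system of length $N$ has a solution in which all absolute values are at most $2^{2^{N^{O(1)}}}$ \cite{GV,SS}.
\item Given $s$ polynomials of bounded degree in $k$ variables, one can compute a point in each connected component of each realizable sign condition, along with its sign vector, by $(2s)^{O(k)}$ arithmetic operations and comparisons on the coefficients. For rational coefficients, the points are algebraic of degree $2^{O(k)}$, and bit lengths grow by a factor of $2^{O(k)}$, up to terms logarithmic in $s$ \cite{BPR}.
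\item Given $s$ polynomials of bounded degree in $(x,y)\in\mathbb{R}^k\times\Plane$, two projection steps of cylindrical algebraic decomposition produce $s^{O(1)}$ polynomials of bounded degree in $x$. On any connected set where the latter have constant signs, the set of sign vectors that the former attain as $y$ varies is constant \cite{Collins}.
\end{enumerate}
The class $\ERNP$ is obtained by letting the verifier in (F1) submit Boolean formulas to a satisfiability oracle; see \cite{HMMP} for such oracle classes. It contains both $\ER$ and $\mathrm{\Sigma}_2^p$.

\section{Exact Complexity on the Plane}\label{sec:hard}

Subsection~\ref{ssec:algebra} rewrites polynomial equations as constraints on distances. Subsection~\ref{ssec:one} enforces these constraints against one follower facility, and Subsection~\ref{ssec:many} lets many follower facilities play the role of the oracle. Scaling the variables into a tiny range and copying them along wires are standard in $\ER$-hardness proofs \cite{AAM,MS}. We begin with the upper bounds.

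\begin{lemma}\label{lem:member}
The decision problem is in $\ERNP$. For $r=1$ it is in $\ER$.
\end{lemma}
\begin{proof}
The certificate is $X$. Whether a point $y$ is feasible, and which customers it captures, depend only on the signs of the polynomials $d(y,v)^2-d(v,X)^2$ for $v\in V$ and $d(y,x)^2-R^2$ for $x\in X$. By (F3) with $k=2$, the verifier can list all sets captured by a feasible point in polynomial time. It remains to decide whether at most $r$ listed sets cover weight more than $W_0$. This takes one oracle query, and no query is needed for $r=1$. \qed
\end{proof}

In the rest of this section, $R=0$.

\subsection{From Equations to Distances}\label{ssec:algebra}

\begin{lemma}\label{lem:normal}
Let $L\in\ERNP$. From an input $I$ one can compute in polynomial time a basic system $\Phi$ that forces $\xi_1,\dots,\xi_k\in\{-1,1\}$, and a 3-CNF formula $\Psi$ whose variables include $\sigma_1,\dots,\sigma_k$, with the following property. We have $I\in L$ if and only if $\Phi$ has a solution such that $\Psi$ is unsatisfiable once each $\sigma_i$ is set to the truth value of $\xi_i>0$.
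\end{lemma}
\begin{proof}
Let a string $\sigma\in\{0,1\}^k$ of polynomial length encode a list of oracle queries with answers. Then $I\in L$ if and only if some $\sigma$ satisfies two conditions. The first is that the queries answered ``yes'' are satisfiable, and that on some certificate the verifier, given these answers, asks these queries and accepts. The second is that the queries answered ``no'' are unsatisfiable. The second condition is in coNP, and the Cook--Levin construction turns it into the unsatisfiability of a formula $\Psi$ with the $\sigma_i$ fixed.

The first condition is in $\ER$ by (F1). So a polynomial-time reduction maps $(I,\sigma)$ to a basic system on a fixed polynomial number of variables. For each of the polynomially many possible equations $e=0$ on these variables, a polynomial-size circuit computes from $\sigma$ the bit $\beta_e$ that tells whether the equation is present. Write these circuits as equations over $\{0,1\}$-valued variables, and add the equations $\beta_e\cdot e=0$ and $\xi_i=2\sigma_i-1$. Auxiliary variables turn the result into a basic system $\Phi$. \qed
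\end{proof}

We now fix five points,
\[
a_1=(-3,4),\quad a_2=(0,4),\quad a_3=(3,4),\quad b_1=(-4,-3),\quad b_2=(4,-3).
\]
All have norm $5$, except that $|a_2|=4$. Every point $z$ with $|z|\le1/2$ is interior to each triangle $a_jb_1b_2$. A \emph{literal} is a real variable or its negative. For literals $s,u_1,u_2$, the constraint $E_j(s,u_1,u_2)$ states that some point $z$ with $|z|\le1/2$, called the \emph{witness}, satisfies
\[
d(z,a_j)=|a_j|+s,\qquad d(z,b_1)=5+u_1,\qquad d(z,b_2)=5+u_2.
\]
Let $\eta>0$ be a sufficiently small rational constant. A \emph{distance system} consists of such constraints and of equations $t=0$ and $t=\eta$. Its variables range over $[-1,1]$.

\begin{lemma}\label{lem:dist}
Let $\Phi$ be a basic system that forces $\xi_1,\dots,\xi_k\in\{-1,1\}$, where $k\ge0$. One can compute in polynomial time a distance system $\Gamma$, whose variables include $t_1,\dots,t_k$, such that:
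\begin{enumerate}[(a)]
\item for each solution of $\Gamma$, there is a solution of $\Phi$ in which $\xi_i$ has the sign of $t_i$ for all $i\le k$;
\item for each solution of $\Phi$, there is a solution of $\Gamma$ with the same agreement of signs, in which all variables and witnesses have magnitude $O(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We let a literal $s$ represent the number $q(s)=(10s+s^2)/200$. The function $q$ is increasing on $[-1,1]$, and $q(0)=0$.

\emph{Addition.} Consider the constraints $E_1(s,u_1,u_2)$, $E_2(u_0,u_1,u_2)$, and $E_3(s',u_1,u_2)$, where $u_0,u_1,u_2$ are new variables. Their witnesses coincide, because a point above the line $b_1b_2$ is determined by its distances to $b_1$ and $b_2$. The identity $d(z,a_1)^2+d(z,a_3)^2=2d(z,a_2)^2+18$ then gives
\begin{equation}\label{eq:add}
q(s)+q(s')=(8u_0+u_0^2)/100.
\end{equation}
Conversely, the circles of radius $5$ about $a_1$ and $a_3$ cross transversally at the origin. So for $s,s'=O(\eta)$ there is a point $z$ of norm $O(\eta)$ with the required distances to $a_1$ and $a_3$. It defines values $u_0,u_1,u_2=O(\eta)$, and $u_0$ is the only root of \eqref{eq:add} in $[-1,1]$. Therefore, two such triples of constraints that share $u_0$ express the equation $q(s)+q(s')=q(s'')+q(s''')$. With a variable fixed to $0$, we can add and subtract represented numbers.

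\emph{Multiplication.} We have $q(t)-q(-t)=t/10$ and $q(t)+q(-t)=(t/10)^2$. Thus $\beta=\alpha^2$ is expressed by $q(t)-q(-t)=\alpha$ and $q(t)+q(-t)=\beta$, with a new variable $t$. Products follow from $\alpha\beta+\alpha\beta=(\alpha+\beta)^2-\alpha^2-\beta^2$. Each operation uses $O(1)$ new variables, whose values are $O(\eta)$ when the operands are.

\emph{Scaling.} Starting from a variable fixed to $\eta$, $N$ squarings produce $\Delta=q(\eta)^{2^N}>0$. For every variable $\xi_i$ of $\Phi$, introduce a variable $t_i$ and put $\alpha_i=q(t_i)$. Replace the three kinds of equations by $\alpha_i=\Delta$, $\alpha_i+\alpha_j=\alpha_l$, and $\alpha_i\alpha_j=\Delta\alpha_l$. Setting $\xi_i=\alpha_i/\Delta$ proves (a). For (b), apply (F2) to $\Phi$ with $\xi_1,\dots,\xi_k$ fixed. For a polynomially large $N$ it gives a solution with $|\Delta\xi_i|\le\eta$ for all $i$, and we set $\alpha_i=\Delta\xi_i$. \qed
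\end{proof}

\subsection{One Follower Facility}\label{ssec:one}

We turn a distance system $\Gamma$ into a market. First we draw closed discs, called \emph{wire discs}, with marked points called \emph{junctions}. A junction is either a \emph{socket}, where the leader will have to put a facility, or a \emph{test}, where the follower will punish an overlap.

\begin{description}
\item[Gadgets.] For each constraint $E_j(s,u_1,u_2)$, take the three discs with centers $a_j,b_1,b_2$ whose boundaries pass through the origin, and label them $s,u_1,u_2$. Make two translated copies. The copy of the origin is a socket in one copy, the \emph{socket gadget}, and a test in the other, the \emph{test gadget}.
\item[Sources.] For each variable $t$, take two unit discs tangent at a socket, and label them $t$ and $-t$.
\item[Trees.] From the source disc of each literal $s$ grows a tree of discs, in which each disc is externally tangent to its parent at a junction. Along a path away from the source, the junctions are alternately tests and sockets, beginning with a test. The source disc and the discs entered through a socket are \emph{upper} and have label $s$. The discs entered through a test are \emph{lower} and have label $-s$. The tree branches only at upper discs. Its branches end at the test gadget discs labeled $s$, which are upper, and at the socket gadget discs labeled $-s$, which are lower.
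\end{description}
Thus every wire disc has exactly one socket.

To realize this picture, draw the trees with axis-parallel polygonal lines on an integer grid of polynomial size. Branchings have degree three, and crossings are allowed. Keep sources, gadgets, bends, branchings, and crossings at least $100$ apart, and keep unrelated segments equally far apart. The three lines of a gadget leave it radially, at the top of the first disc, the leftmost point of the second, and the rightmost point of the third.

Center a unit disc at each bend and branching. At a crossing, give one line two unit discs tangent at the crossing point, and give the other line a \emph{central} unit disc centered there. Fill each remaining straight stretch with discs of diameter $1$ or $2$ centered on it, using diameter $2$ at both ends. Replacing one large disc by two small ones changes the parity of a stretch. Working outward from the sources, we can therefore meet all the requirements above and make every crossing point a test.

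\begin{property}\label{pro:layout}
Two wire discs meet only if they contain a common junction, and three have a common point only if they form a gadget or a crossing. Junctions are at least $1$ apart. Each junction is at distance more than $1/3$ from every wire disc that does not contain it.
\end{property}

This can be read off from the finitely many local patterns. The tightest is a crossing. If the tangent pair is centered at $(\pm1,0)$, the junction $(0,1)$ of the central disc is at distance $\sqrt2-1$ from the pair, and the next disc is at distance $\sqrt5-2$ from it.

Fix a sufficiently small rational constant $\kappa>0$, and take $\eta$ much smaller than $\kappa$. An \emph{anchor} is a customer of weight $30$. The customers are as follows.
\begin{enumerate}
\item The center of each wire disc is a \emph{wire customer}. Its weight is $5$ in a socket gadget and $10$ elsewhere.
\item A test that lies in only two wire discs holds a \emph{booster} customer. Its weight, $10$ or $15$, brings the total of the three customers to $30$. An anchor is placed at distance $1/4$ from the test along the common tangent.
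\item If $\Gamma$ contains an equation $t=c$, an anchor is placed between the two source centers of $t$, at distance $1+c$ from the one labeled $t$.
\item Every other socket is surrounded by a \emph{pentagon} of five customers of weight $6$, at the offsets $\kappa(0,2)$, $\kappa(\pm2,1)$, and $\kappa(\pm1,-2)$. The socket is interior to the convex hull of any four of them.
\end{enumerate}
Let $p$ be the number of anchors plus the number of pentagons.

Call $X$ \emph{regular} if it consists of the anchors and one point within $5\kappa$ of the socket of each pentagon. By Property~\ref{pro:layout}, each wire disc is separated by a constant gap from all booster anchors and from all sockets but its own. So for a regular $X$, a wire customer $v$ is served by the facility at its socket. The radius of $D(v|X)$ is the radius of the wire disc plus a number in $[-5\kappa,5\kappa]$, which we call its \emph{excess}. The disc of a booster has radius $1/4$, and the discs of a pentagon lie within $10\kappa$ of its socket.

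\begin{lemma}\label{lem:sound}
Suppose that $|X|\le p$, that $X$ contains all anchors, and that no point captures weight $30$ or more from the wire, booster, and pentagon customers. Then $X$ is regular. Giving each variable $t$ the excess of the source disc labeled $t$ solves $\Gamma$, and the excess of every upper disc is at least the value of its label.
\end{lemma}
\begin{proof}
If no facility is within $5\kappa$ of the socket of a pentagon, then the socket captures all five customers, since $2\sqrt5<5$. So each pentagon has such a facility, and $X$ is regular by the choice of $p$.

Let $e$ and $e'$ be the excesses of two discs tangent at a junction. At a socket, $e+e'\ge0$ by the triangle inequality. At a test, $e+e'\le0$. Otherwise, some point within $5\kappa$ of the test would capture both customers together with the booster or the central customer, a total of $30$. By induction from the sources, the excess of an upper disc is at least its label, and the excess of a lower disc is at most its label.

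The equations $t=c$ hold by the position of their anchors. Consider a constraint $E_j(s,u_1,u_2)$, and use local coordinates in both of its gadgets. Let $z$ be the facility of the socket gadget. Since the discs of that gadget are lower,
\[
d(z,a_j)\le|a_j|+s,\qquad d(z,b_1)\le5+u_1,\qquad d(z,b_2)\le5+u_2.
\]
Since the discs of the test gadget are upper, the radii of its three discs $D(v|X)$ are at least the right-hand sides. Suppose that one inequality is strict. Then, in the test gadget, $z$ lies inside one disc and in the closures of the other two. As $z$ is not on the line through those two centers, a small move brings it closer to both. The new point captures weight $30$, a contradiction. So $z$ is a witness. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
Given a solution of $\Gamma$ as in Lemma~\ref{lem:dist}(b), there is a regular $X$ in which every excess equals its label and $W_1^*(X)\le28$.
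\end{lemma}
\begin{proof}
At a socket of two discs, place the facility between their centers so that the excesses equal the two opposite labels. At a socket gadget, place it at the witness. Each of these facilities is within $O(\eta)$ of its socket.

No point is strictly closer than $z$ to all members of a set whose convex hull contains $z$. Hence no point captures all three customers of a gadget, or four customers of a pentagon. Tangent discs remain tangent, so no point captures both of their customers. Disjoint wire discs remain disjoint because $\eta$ is small. By Property~\ref{pro:layout}, a point thus captures at most two wire customers, of total weight at most $20$.

The booster and pentagon discs of different junctions are disjoint, and they meet only the wire discs of their own junction. A point that captures a booster therefore gets at most $15+10$. A point that captures a pentagon customer gets at most $18$ from the pentagon and at most $10$ from the wire customers. \qed
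\end{proof}

If $W_1^*(X)<30$, then $X$ contains all anchors and Lemma~\ref{lem:sound} applies. Combining Lemmas~\ref{lem:member}, \ref{lem:dist} (with $k=0$), \ref{lem:sound}, and \ref{lem:complete} gives our first result.

\begin{theorem}\label{thm:ER}
The $(1|p)_R$-centroid problem on the plane is $\ER$-complete. Even for $R=0$ and integer weights at most $30$, it is $\ER$-hard to distinguish $\OPT\le28$ from $\OPT\ge30$.
\end{theorem}

The construction also shows that the candidate points of \cite{Drezner,YLL} have no counterpart for general $p$. Apply it to the equation $\xi^3=2$. From the coordinates of any optimal placement, we recover $\sqrt[3]{2}$ by rational operations and square roots. So no optimal placement can be constructed from the input with ruler and compass.

\subsection{Many Follower Facilities}\label{ssec:many}

Let $\Phi$ and $\Psi$ be given by Lemma~\ref{lem:normal}, and build the market above for the distance system of $\Phi$. We add a second part, in which the follower tries to satisfy $\Psi$. Like \cite{BKM}, we pass through planar formulas.

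Draw the incidence graph of $\Psi$ with $\sigma_1,\dots,\sigma_k$ on the outer face, and replace each crossing by Lichtenstein's crossover gadget \cite{Licht}. The new formula is planar, has at most three literals per clause, and still has the $\sigma_i$ on the outer face. An assignment satisfies $\Psi$ if and only if it extends to a satisfying assignment of the new formula.

Now apply the usual reduction to vertex cover. A variable becomes an even cycle whose vertices are labeled alternately by the variable and its negation. The cycle has a pair of consecutive vertices for each occurrence, in the planar order, and two spare pairs. A clause of $j$ literals becomes a clique on $j$ vertices, each joined to the vertex of its literal in the pair of that occurrence. The result is a plane graph $H$ of maximum degree three. Let $r$ be half the total length of the cycles plus the sum of $j-1$ over the clauses. A vertex cover of size at most $r$ takes exactly the vertices of one label on each cycle, and the assignments that arise in this way are exactly the satisfying ones.

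For each $\sigma_i$, put a spare pair on the outer face and call its two vertices \emph{switches}. Given values of $\sigma_1,\dots,\sigma_k$, a switch is \emph{on} if its label is true and \emph{off} otherwise.

\begin{property}\label{pro:cover}
With $\sigma_1,\dots,\sigma_k$ fixed, $\Psi$ is satisfiable if and only if $H$ has a vertex cover of size at most $r$ that contains no off switch.
\end{property}

This property is preserved if we subdivide an edge twice and increase $r$ by one. An old cover extends by one new vertex, and a new cover with one new vertex restricts to an old cover. If a new cover contains both new vertices, we trade them for an endpoint of the old edge that is not an off switch. Such an endpoint always exists.

Take an orthogonal grid drawing of $H$ with the same embedding \cite{Tam}, drawing its components side by side. Magnify it as before, and slide each vertex of degree two into the interior of a straight segment. Fill each edge with a chain of an odd number of \emph{edge discs}, in the same way as a wire. The chain starts and ends with a unit disc that has the end vertex on its boundary. The tangency points subdivide the edge an even number of times. From now on, $H$ is the subdivided graph, $r$ is the updated bound, and $m$ is the number of edges. Each edge of $H$ is now one disc.

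At each vertex $z$ of $H$, choose an axis-parallel unit vector $\nu$ that is perpendicular or opposite to each edge leaving $z$. At a switch, choose it so that $-\nu$ points into the outer face. We add the following customers.
\begin{enumerate}
\item The center of each edge disc is a customer of weight $1/m$. It has an anchor $1/100$ beyond the boundary of the disc, in one of the directions $(\pm3/5,\pm4/5)$ from the center. For a disc that ends a chain, the direction points away from the end vertex.
\item A vertex $z$ that is not a switch is a customer of weight $29$, with an anchor at $z+\nu/4$.
\item A switch $z$ has a customer of weight $19$ at $z+\nu/8$ and an anchor at $z+\nu/4$. If its label is $\sigma_i$ (respectively $\neg\sigma_i$), the tree of $t_i$ (respectively $-t_i$) gets a new branch. The branch runs through the outer face of $H$ and ends in an upper unit disc centered at $z-\nu$.
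\item Let $p_0$ be the number of pentagons. Far from each other and from everything else, we place $p_0+r$ \emph{spare} customers of weight $29$, each with an anchor at distance $1/4$.
\end{enumerate}
All anchors now get weight $30r$, and $p$ is again the number of anchors plus $p_0$.

Each new anchor lies outside the intended discs of all customers but its own. The tightest case is the anchor of a vertex, which is at distance at least $\sqrt{\rho^2+1/16}>\rho+1/100$ from the center of an incident edge disc of radius $\rho\le1$. So, for a regular $X$, every new customer is served by its own anchor, and Lemmas~\ref{lem:sound} and \ref{lem:complete} remain valid for the wire, booster, and pentagon customers. The disc of a vertex customer meets only the discs of the incident edges and, at a switch, possibly the last wire disc. The latter happens exactly when that wire disc has positive excess.

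\begin{lemma}\label{lem:many}
$\OPT<29r+1$ if and only if $I\in L$.
\end{lemma}
\begin{proof}
Let $I\in L$. Take the solution of $\Phi$ from Lemma~\ref{lem:normal}, and the corresponding placement from Lemmas~\ref{lem:dist}(b) and \ref{lem:complete}. Apart from edge customers, a point captures an integer weight of at most $29$. Equality is possible only in the disc of a spare customer, or of a vertex that is not an off switch. The edge customers weigh $1$ in total. To capture $29r+1$, the follower must therefore put all $r$ points into such discs and capture all edge customers. This would give a vertex cover excluded by Property~\ref{pro:cover}.

Conversely, let $W^*_r(X)<29r+1$ with $|X|\le p$. Then $X$ contains all anchors, so at least $r$ spare customers are not in $X$. If a point captured weight $30$ from the wire, booster, and pentagon customers, then adding $r-1$ points on spare customers would give $29r+1$. Hence Lemma~\ref{lem:sound} applies. By Lemma~\ref{lem:dist}(a) we obtain a solution of $\Phi$, and thereby values of the $\sigma_i$. The last wire disc of each on switch has positive excess.

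Suppose that $\Psi$ is satisfiable with these values, and take the cover from Property~\ref{pro:cover}. The follower puts a point on each of its vertices, moved slightly in the direction $\nu$ at a switch. He puts any remaining points on spare customers. This captures $29$ per point and all edge customers, a contradiction. Thus $I\in L$. \qed
\end{proof}

All weights are multiples of $1/m$, so we can take $W_0=29r+1-1/m$. Together with Lemma~\ref{lem:member}, this proves the following.

\begin{theorem}\label{thm:ERNP}
The $(r|p)_R$-centroid problem on the plane is $\ERNP$-complete, and so is its special case $R=0$.
\end{theorem}

\section{Approximate $(r|p)_R$-Centroids on the Plane}\label{sec:alg}

We return to an arbitrary $R\ge0$. Subsection~\ref{ssec:split} splits the market into independent pieces, each of which needs only a bounded number of leader facilities. Subsection~\ref{ssec:price} replaces the follower's budget by a price, which lets us distribute the leader's facilities over the pieces. Subsection~\ref{ssec:budget} removes the extra facilities. We assume that $1/\eps$ is an integer and that $\eps\le1/10$. All errors will be $O(\eps)$, and the theorems follow by rescaling $\eps$.

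\subsection{Splitting the Market}\label{ssec:split}

Choose a maximal subset of $V$ with pairwise distances greater than $R/2$, and call its members \emph{heads}. Assign each customer to a head within distance $R/2$. The customers assigned to $u$ form its \emph{group} $G_u$, and a facility at $u$ makes all of them safe. For $R=0$, each group is a single customer. By an area argument, a closed disc of radius $3R$ contains at most $13^2=169$ heads.

The optimum may be far smaller than $W(V)$, so we need a scale against which errors can be measured. If there are more than $170p$ heads, define the \emph{mass} of a head as
\[
m(u)=\min\{1,\,W(G_u)/\lambda\},
\]
where $\lambda>0$ is chosen to make the total mass $170p$. Otherwise, let $\lambda=0$ and $m(u)=1$ for all $u$. A group is \emph{heavy} if $m(u)=1$ and \emph{light} otherwise. A light group has weight $\lambda m(u)$.

\begin{lemma}\label{lem:scale}
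$\lambda\min\{r,p\}=O(\OPT)$.
\end{lemma}
\begin{proof}
Let $\lambda>0$, and let $X^*$ be optimal. At most $169p$ heads are within $3R$ of $X^*$. The others have mass at least $p$, so their groups weigh at least $\lambda p$. Every customer of these groups has $d(v,X^*)>2R$. By Lemma~\ref{lem:far}, applied to each $x\in X^*$, they can all be captured by $O(p)$ feasible points. The claim follows from \eqref{eq:sub}. \qed
\end{proof}

\begin{lemma}\label{lem:neutral}
For a set $S$ of heads, one can compute a set $N(S)$ of $O(m(S)/\eps)$ points such that, against any $X\supseteq N(S)$, any $j$ feasible points capture weight at most $\min\{\eps\lambda j,\ \lambda m(S)\}$ from the groups of $S$.
\end{lemma}
\begin{proof}
Put a facility on the head of each heavy group, which makes that group safe. The light groups weigh at most $\lambda m(S)$. If there are any, apply Lemma~\ref{lem:guard} to their customers with $\tau=\eps\lambda$. \qed
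\end{proof}

Next, apply Lemma~\ref{lem:guard} to the heads, weighted by mass, with $\tau=1/\eps$. This gives a set $Z$ of $O(\eps p)$ facilities. The \emph{territory} of a head $u$ is the open disc with center $u$ and radius $d(u,Z)+2R$. For each $v\in G_u$, it contains every point at distance less than $d(v,Z)+R$ from $v$.

The next lemma is a weighted form of the separator theorem of Miller, Teng, Thurston, and Vavasis \cite{MTTV}, proved by Har-Peled's random circle argument \cite{HP}. Inserting extra sites to separate a Voronoi diagram also appears in \cite{BHP}.

\begin{lemma}\label{lem:split}
In polynomial time, the heads can be partitioned into a set $S$ of mass $O(\eps^2p)$ and \emph{pieces} $P_1,P_2,\dots$ of mass $O(\eps^{-5})$ each, so that territories from different pieces are disjoint.
\end{lemma}
\begin{proof}
Let $K=\eps^{-5}$. If the total mass is at most $K$, we take a single piece. Otherwise, $Z\ne\emptyset$.

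We first show that the territories containing a point $y$ have mass $O(1/\eps)$. Among their heads, those with $d(u,Z)\le R$ are within $3R$ of $y$, so there are at most $169$ of them. For the others, $D(u|Z)$ has radius greater than $R$ and is at distance at most $2R$ from $y$. By Lemma~\ref{lem:pierce}, $O(1)$ points pierce these discs. By the choice of $Z$, each of these points accounts for mass at most $1/\eps$.

While the remaining heads have mass more than $K$, take a smallest closed disc that is centered at a remaining head and contains remaining mass more than $K$. Let $o$ be its center and $\rho$ its radius, which is positive because masses are at most $1$. By minimality, every disc of radius $\rho/3$ contains remaining mass at most $K$. So the remaining mass within $3\rho$ of $o$ is $O(K)$.

Draw a circle about $o$ whose radius is uniformly random in $(\rho,2\rho)$. Consider the remaining territories that it can meet, and let $\rho_u$ denote their radii. Those with $\rho_u>\rho$ have mass $O(1/\eps)$, by Lemma~\ref{lem:pierce} and the bound just proved. The others have their heads within $3\rho$ of $o$ and lie within $4\rho$ of $o$. Integrating the same bound gives $\sum m(u)\rho_u^2=O(\rho^2/\eps)$ for them. Each is met with probability at most $2\rho_u/\rho$. By the Cauchy--Schwarz inequality, the expected mass met among them is at most
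\[
\frac2\rho\Big(\sum m(u)\Big)^{1/2}\Big(\sum m(u)\rho_u^2\Big)^{1/2}=O\big(\sqrt{K/\eps}\big)=O(\eps^{-3}).
\]

Choose the best of the $O(n)$ combinatorially different circles. Move the heads whose territories it meets to $S$, and make the other heads inside it a new piece. The circle separates the territories of this piece from all that remain. Each round removes mass more than $K$, so there are $O(\eps^5p)$ rounds and $m(S)=O(\eps^2p)$. The heads left at the end form the last piece. \qed
\end{proof}

Let $V_i$ be the set of customers in the groups of $P_i$, and let $U_i$ be the union of its territories. We now define a separate game on each piece. For a finite set $A$, let $f_i(A,j)$ be the largest weight of discs $D(v|Z\cup A)$, $v\in V_i$, that can be hit by at most $j$ points $y\in U_i$ with $d(y,A)\ge R$. These discs lie in $U_i$. Note that $Z$ attracts customers in this game but imposes no distance constraint. For a choice $\mathcal A=(A_1,A_2,\dots)$ of one set per piece, put
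\[
F(\mathcal A)=\max\Big\{\sum_i f_i(A_i,j_i)\;:\;\sum_i j_i\le r\Big\}.
\]
Fix $k_0=O(\eps^{-6})$ such that $|N(P_i)|\le k_0$ and $m(P_i)\le\eps k_0$ for all $i$.

\begin{lemma}\label{lem:games}
The following statements hold:
\begin{enumerate}[(a)]
\item For every $\mathcal A$, the set $X=Z\cup N(S)\cup\bigcup_iA_i$ has at most $\sum_i|A_i|+O(\eps p)$ points, and $W^*_r(X)\le F(\mathcal A)+O(\eps)\OPT$.
\item There is a choice $\mathcal A$ with $|A_i|\le k_0$ for all $i$, $\sum_i|A_i|\le p$, and $F(\mathcal A)\le(1+O(\eps))\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $Z$ and $N(S)$ have $O(\eps p)$ points. Since the sets $U_i$ are disjoint, a follower point captures customers of at most one $V_i$. So the follower gets at most $F(\mathcal A)$ from the pieces. By Lemmas~\ref{lem:neutral} and \ref{lem:scale}, he gets $O(\eps)\lambda\min\{r,p\}=O(\eps)\OPT$ from the groups of $S$.

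(b) Let $X^*$ be optimal, and first take $A_i=X^*\cap U_i$. Suppose that $y\in D(v|Z\cup A_i)$ for some $v\in V_i$, and that $d(y,A_i)\ge R$. Every $x\in X^*\setminus A_i$ satisfies
\[
d(v,x)\ge d(v,Z)+R>d(v,y)+R.
\]
Hence $y$ is feasible to $X^*$ and captures $v$ against $X^*$. It follows that $F(\mathcal A)\le\OPT$.

Now replace each $A_i$ with more than $k_0$ points by $N(P_i)$. This affects at most $p/k_0$ pieces, of total mass at most $\eps p$. By Lemma~\ref{lem:neutral}, $F$ grows by at most $\eps\lambda\min\{r,p\}$, which is $O(\eps)\OPT$. \qed
\end{proof}

Although $A_i$ ranges over a continuum, only polynomially many choices matter.

\begin{lemma}\label{lem:list}
In $n^{O(k_0)}$ time one can compute, for each piece, a list of sets with the following property. For every $A$ with $|A|\le k_0$, some listed $A'$ has $|A'|\le|A|$ and $f_i(A',\cdot)=f_i(A,\cdot)$. For each listed set, one can also compute the subsets of $V_i$ that a single allowed point can capture.
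\end{lemma}
\begin{proof}
For each $k\le k_0$, regard the coordinates of $A=\{x_1,\dots,x_k\}$ as parameters. The subsets in question, and hence $f_i(A,\cdot)$, are determined by the sign vectors that the polynomials
\[
d(y,v)^2-d(x_l,v)^2,\qquad d(y,v)^2-d(v,Z)^2,\qquad d(y,x_l)^2-R^2
\]
attain as $y$ varies. The middle ones are omitted if $Z=\emptyset$. Eliminate $y$ by (F4), and list the sample points that (F3) gives for the resulting polynomials. For each sample, apply (F3) again in the two variables of $y$. \qed
\end{proof}

\subsection{Distributing the Facilities}\label{ssec:price}

The pieces still compete for the budgets of both players. Moreover, for $R>0$ the follower may need many facilities in one piece, so we cannot evaluate $f_i$ by enumeration. We handle both difficulties by charging the follower a price per facility. A gain threshold plays a similar role on the line in \cite{BKM}. The next two proofs use the exchange method of \cite{MR}, which Chaplick et al.\ \cite{CDRS} extended to maximum coverage.

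A \emph{hitting instance} consists of at most $n$ weighted open discs and an arbitrary set of allowed points. For a set $Y$ of allowed points, let $g(Y)$ be the weight of the discs that $Y$ hits. Define
\[
h(j)=\max_{|Y|\le j}g(Y),\qquad \pi(\mu)=\max_Y\big(g(Y)-\mu|Y|\big)\quad(\mu\ge0).
\]
The function $h$ satisfies the analogue of \eqref{eq:sub}, and $h(r)\le\mu r+\pi(\mu)$ for every price $\mu$. For large $r$, some price makes this bound almost tight.

Both proofs apply Lemma~\ref{lem:div} to a union $Q=Y\cup Y'$. A disc that misses $B$ meets at most one $C_i$. Let $g_i$ and $g_i'$ be the weights of the discs that miss $B$ and are hit by $Y\cap C_i$ and by $Y'\cap C_i$, respectively. Then
\begin{equation}\label{eq:parts}
g(Y\cup B)=g(B)+\sum_i g_i,\qquad g(Y'\cup B)=g(B)+\sum_i g'_i.
\end{equation}

\begin{lemma}\label{lem:concave}
There is $r_0=O(\eps^{-5})$ such that, for every hitting instance and every $r\ge r_0$, some $\mu\ge0$ satisfies $\mu r+\pi(\mu)\le(1+4\eps)h(r)$.
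\end{lemma}
\begin{proof}
Let $\hat h$ be the least concave majorant of $h$, and let $\mu$ be the slope of a supporting line at $r$. Then
\[
\mu r+\pi(\mu)=\hat h(r)=(1-\alpha)h(j)+\alpha h(j')
\]
for some integers $j\le r\le j'$ and some $\alpha\in[0,1]$ with $(1-\alpha)j+\alpha j'=r$.

If $j'>r/\eps$, replace $j'$ by $r/\eps$ and $\alpha$ by $\eps\alpha j'/r$, which lies in $[\alpha,\eps]$. The product $\alpha j'$ is unchanged, and $\alpha h(j')$ does not decrease by \eqref{eq:sub}. The term $(1-\alpha)j$ does not increase, and $(1-\alpha)h(j)$ decreases by at most $\eps h(r)$. In either case we obtain sets $Y,Y'$ with $|Y\cup Y'|\le2r/\eps$ such that
\[
(1-\alpha)|Y|+\alpha|Y'|\le r,\qquad(1-\alpha)g(Y)+\alpha g(Y')\ge\hat h(r)-\eps h(r).
\]

Apply Lemma~\ref{lem:div} with $\delta=\eps^2$, so that $|B|\le2\eps r$ and $b=O(\eps^{-4})$. Consider the following linear program over $\theta\in[0,1]^l$:
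\begin{align*}
\text{maximize}\quad& g(B)+\sum_i\big((1-\theta_i)g_i+\theta_ig_i'\big)\\
\text{subject to}\quad&\sum_i\big((1-\theta_i)|Y\cap C_i|+\theta_i|Y'\cap C_i|\big)\le r.
\end{align*}
The point $(\alpha,\dots,\alpha)$ is feasible, and by \eqref{eq:parts} its value is at least $\hat h(r)-\eps h(r)$. An optimal vertex has at most one fractional coordinate. Take $B$, the sets $Y\cap C_i$ with $\theta_i=0$, the sets $Y'\cap C_i$ with $\theta_i=1$, and all of $C_i$ for the fractional coordinate. These points hit at least the optimal value. With $r_0=b/\eps$, their number is at most $r+2\eps r+b\le(1+3\eps)r$. By \eqref{eq:sub}, $\hat h(r)-\eps h(r)\le(1+3\eps)h(r)$. \qed
\end{proof}

\begin{lemma}\label{lem:local}
Given $\mu>0$ and the sets of discs that single allowed points hit, one can compute in $n^{O(\eps^{-2})}$ time a number $\tilde\pi$ with $\pi((1+4\eps)\mu)\le\tilde\pi\le\pi((1-4\eps)\mu)$.
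\end{lemma}
\begin{proof}
Keep one allowed point for each of the given sets, and take $b$ from Lemma~\ref{lem:div} with $\delta=\eps$. Start with a set $Y$ of at most $n$ points that hits every disc that can be hit. As long as removing at most $b$ points and adding at most $b$ points raises $g(Y)-\mu|Y|$ by more than $\eps\mu$, do so. The initial value is within $\mu n$ of the maximum, so there are at most $n/\eps$ steps. For the final $Y$, return $\tilde\pi=g(Y)-(1-4\eps)\mu|Y|$. The upper bound on $\tilde\pi$ is immediate.

For the lower bound, take any $Y'$ and apply Lemma~\ref{lem:div} to $Q=Y\cup Y'$. Adding one point to $Y$ gains at most $2\mu$, so
\[
g(Y\cup B)\le g(Y)+2\mu|B|\le g(Y)+2\eps\mu|Q|.
\]
Now replace $Y\cap C_i$ by $(Y'\cap C_i)\cup B_i$. By Lemma~\ref{lem:div}(b), no disc that meets $B$ is lost, so $g$ changes by at least $g_i'-g_i$. As this move was not accepted,
\[
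g_i'-g_i\le\mu\big(|Y'\cap C_i|-|Y\cap C_i|+|B_i|+\eps\big).
\]
The right-hand sides sum to at most $\mu(|Y'|-|Y|+2\eps|Q|)$. Using \eqref{eq:parts}, we get
\[
g(Y')\le g(Y\cup B)+\sum_i(g_i'-g_i)\le g(Y)+\mu(|Y'|-|Y|)+4\eps\mu(|Y|+|Y'|).
\]
This says that $g(Y')-(1+4\eps)\mu|Y'|\le\tilde\pi$. \qed
\end{proof}

Let $F^*$ be the minimum of $F(\mathcal A)$ over all choices from the lists of Lemma~\ref{lem:list} with $\sum_i|A_i|\le p$.

\begin{lemma}\label{lem:allocate}
Such a choice with $F(\mathcal A)\le(1+O(\eps))F^*$ can be found in $n^{O(\eps^{-6})}$ time.
\end{lemma}
\begin{proof}
To detect $F^*=0$, choose for each piece a smallest listed set against which nothing can be captured. Suppose that $F^*>0$. Since $F^*$ is a sum of at most $n$ weights, one of the numbers $T=2^lw(v)$, with $v\in V$ and $0\le l\le\lceil\log_2n\rceil$, satisfies $F^*\le T\le2F^*$. We try all of them. Every choice produced below comes with an upper bound on its value, and we keep the choice with the smallest bound. So it suffices to analyze the correct $T$.

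\emph{Case (1): $r<r_0$.} Compute $f_i(A,j)$ for all listed $A$ and all $j\le r$ by enumeration, and round these values up to multiples of $\eps T/r$. At most $r$ pieces receive follower points, so rounding raises $F$ by at most $\eps T$. Process the pieces in order by dynamic programming. A state records the number of leader facilities used and, for each $j\le r$, the largest rounded weight that $j$ points capture from the pieces processed so far. A state and the choice for the next piece determine the next state. We discard states with an entry above $2T$, which leaves at most $(p+1)(2r/\eps+1)^r$ states. The best final state has value at most $F^*+\eps T$.

\emph{Case (2): $r\ge r_0$.} Try all positive multiples $\mu$ of $\eps T/r$ up to $3T/r$. For each piece and each listed $A$, compute the number $\tilde\pi_i(A)$ of Lemma~\ref{lem:local}. Then minimize
\begin{equation}\label{eq:obj}
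(1+4\eps)\mu r+\sum_i\tilde\pi_i(A_i)\qquad\text{subject to }\sum_i|A_i|\le p
\end{equation}
by dynamic programming over the number of facilities used.

For a fixed $\mathcal A$, the games on the disjoint regions $U_i$ together form one hitting instance. It has $h(r)=F(\mathcal A)$, and its function $\pi$ is the sum of those of the pieces. Hence \eqref{eq:obj} is an upper bound on $F(\mathcal A)$.

For an optimal choice, Lemma~\ref{lem:concave} gives a price $\mu^*$ with $\mu^*r+\pi(\mu^*)\le(1+4\eps)F^*$. Since $\eps\le1/10$, one of the prices tried satisfies $\mu^*\le(1-4\eps)\mu\le\mu^*+\eps T/r$. For this price and this choice, \eqref{eq:obj} is at most $(1+4\eps)\mu r+\pi(\mu^*)\le(1+O(\eps))F^*$. \qed
\end{proof}

By Lemmas~\ref{lem:games}(b) and \ref{lem:list}, $F^*\le(1+O(\eps))\OPT$. Applying Lemma~\ref{lem:games}(a) to the choice from Lemma~\ref{lem:allocate} gives the main result of this section. The output coordinates are algebraic numbers whose degree is bounded in terms of $\eps$.

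\begin{theorem}\label{thm:main}
For every instance of the $(r|p)_R$-centroid problem on the plane and every $0<\eps<1$, one can compute in $n^{O(\eps^{-6})}$ time a set $X$ with $|X|\le(1+\eps)p$ and $W^*_r(X)\le(1+\eps)\OPT(p)$.
\end{theorem}

\subsection{Removing the Extra Facilities}\label{ssec:budget}

To respect the budget, we run the algorithm with slightly fewer than $p$ facilities. We must then bound the cost of closing a few facilities of an optimal placement. For $R>0$, closing a facility also opens new locations to the follower.

\begin{lemma}\label{lem:remove}
Let $C$ be a proper subset of $X$, and let $\omega$ be the weight of the customers within distance $3R$ of $C$. Then $W^*_r(X\setminus C)\le W^*_{r+O(|C|)}(X)+\omega$.
\end{lemma}
\begin{proof}
Let $y$ be feasible to $X\setminus C$ and capture $v$ against it. If $d(v,C)>d(v,X)+R$, then $d(v,y)<d(v,X\setminus C)=d(v,X)$, and so $d(y,C)>R$. In this case $y$ is feasible to $X$ and captures $v$ against $X$. Among the customers with $d(v,C)\le d(v,X)+R$, those with $d(v,X)\le2R$ are counted in $\omega$. By Lemma~\ref{lem:far}, the rest can be captured by $O(|C|)$ further points feasible to $X$. \qed
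\end{proof}

\begin{theorem}\label{thm:add}
For every fixed $\eps>0$ and arbitrary $r$, $p$, and $R$, one can compute in polynomial time a set $X$ with $|X|\le p$ and $W^*_r(X)\le\OPT(p)+\eps W(V)$.
\end{theorem}
\begin{proof}
Let $s=\lfloor\eps^2p\rfloor$. Theorem~\ref{thm:main}, with budget $p-s$ and accuracy $\eps^2$, returns at most $p$ facilities. It remains to show that $\OPT(p-s)\le\OPT(p)+O(\eps)W(V)$. If $r\le\eps p$, Lemma~\ref{lem:guard} gives $\OPT(p-s)=O(r/p)W(V)$, and we are done. So let $r>\eps p$, and let $X^*$ be an optimal placement of minimum size. We may assume that $|X^*|>p-s$.

We claim that only $O(1)$ points of $X^*$ lie within $3R$ of any point $o$. This is trivial for $R=0$. For $R>0$, replace these points by the $O(1)$ points within $5R$ of $o$ of a grid with spacing $R/4$. Every infeasible point stays infeasible. The customers within $4R$ of $o$ become safe, and every other customer is closer to the new points than to the removed ones. So the loss does not grow, and the claim follows from the minimality of $X^*$.

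Let $C$ consist of the $s$ facilities with the least customer weight within distance $3R$. By the claim, $\omega=O(s/|X^*|)W(V)=O(\eps^2)W(V)$. Since $s\le\eps r$, Lemma~\ref{lem:remove} and \eqref{eq:sub} give $W^*_r(X^*\setminus C)\le(1+O(\eps))\OPT(p)+\omega$. \qed
\end{proof}

By Theorem~\ref{thm:ER}, the additive error cannot be made relative for $r=1$ unless $\mathrm{P}=\ER$. For $R=0$, it can be made relative as soon as the follower's budget is comparable to the leader's.

\begin{theorem}\label{thm:sym}
For all fixed $\beta\ge1$ and $\eps>0$, given an instance with $R=0$ and $p\le\beta r$, one can compute in polynomial time a set $X$ with $|X|\le p$ and $W^*_r(X)\le(1+\eps)\OPT(p)$.
\end{theorem}
\begin{proof}
Let $s=\lfloor\eps^2p/\beta\rfloor$, so that $s\le\eps^2r$. Let $X_1$ be the output of Theorem~\ref{thm:main} with budget $p-s$ and accuracy $\eps^2/\beta$. It has at most $p$ points. Let $X_2$ consist of the $p$ heaviest customers. We show that one of the two loses at most $(1+O(\eps))\OPT$. The procedure of Lemma~\ref{lem:allocate}, run on the whole market as a single piece with $Z=\emptyset$ and the list $\{X_1,X_2\}$, then selects a good one.

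We may assume that $p<n$, so $\OPT>0$. Let $X^*$ be optimal with $|X^*|=p$. Call a customer \emph{big} if his weight exceeds $\OPT/(\eps r)$. Fewer than $\eps r$ big customers are outside $X^*$, since otherwise the follower could capture $\lceil\eps r\rceil$ of them.

Suppose that at least $s$ points of $X^*$ are not big customers. Removing $s$ of them has $\omega\le\eps\OPT$ in Lemma~\ref{lem:remove}. Hence $\OPT(p-s)\le(1+O(\eps))\OPT$, and $X_1$ is good.

Otherwise, let $k$ be the number of big customers in $X^*$, and let $X'\subseteq X_2$ consist of the $k$ heaviest customers. Put $J=X'\setminus X^*$ and $C=X^*\setminus X'$. All members of $J$ are big, so $|J|<\eps r$. The set $C$ consists of $|J|$ big customers, none heavier than a member of $J$, and fewer than $s$ other points. Thus $|C|\le2\eps r$ and $W(C)\le W(J)+\eps\OPT$. Applying Lemma~\ref{lem:remove} to $X^*\cup J$ gives
\begin{align*}
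W^*_r(X')&\le W^*_{r+O(|C|)}(X^*\cup J)+W(J)+\eps\OPT\\
&\le W^*_{r+O(|C|)+|J|}(X^*)+\eps\OPT.
\end{align*}
The second inequality holds because, against $X^*$, the follower can additionally capture the customers of $J$ with one point each. By \eqref{eq:sub}, $X'$ is good, and so is $X_2$. \qed
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have classified the leader's problem on the plane with many facilities. It is $\ER$-complete against one follower facility and $\ERNP$-complete in general. It can nevertheless be approximated to any fixed accuracy in polynomial time, with or without a distance constraint, if we allow either a few extra facilities or a small additive error.

The exponents in our running times are large, and it would be useful to know when a bound of the form $f(\eps)\,n^{O(1)}$ is possible. The best ratio achievable for $r=1$ with exactly $p$ facilities is also open. Finally, our algorithm places auxiliary facilities close to one another, so a distance constraint between facilities of the same player, as suggested in \cite{YLL}, would need a further idea.

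\begin{thebibliography}{99}
\bibitem{AAM} Abrahamsen, M., Adamaszek, A., Miltzow, T.: The art gallery problem is $\ER$-complete. J. ACM 69 (2022)
\bibitem{Banik} Banik, A., De Carufel, J.-L., Maheshwari, A., Smid, M.: Discrete Voronoi games and $\epsilon$-nets, in two and three dimensions. Comput. Geom. 55 (2016)
\bibitem{BPR} Basu, S., Pollack, R., Roy, M.-F.: Algorithms in Real Algebraic Geometry, 2nd edn. Springer (2006)
\bibitem{BKM} de Berg, M., Kisfaludi-Bak, S., Mehr, M.: On one-round discrete Voronoi games. In: ISAAC (2019). arXiv:1902.09234
\bibitem{BW} de Berg, M., van Wordragen, G.: Improved bounds for discrete Voronoi games. arXiv:2602.16518
\bibitem{BHP} Bhattiprolu, V.V.S.P., Har-Peled, S.: Separating a Voronoi diagram via local search. In: SoCG (2016)
\bibitem{CHJ} Chan, T.M., Har-Peled, S., Jones, M.: Optimal algorithms for geometric centers and depth. SIAM J. Comput. 51 (2022)
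\bibitem{CDRS} Chaplick, S., De, M., Ravsky, A., Spoerhase, J.: Approximation schemes for geometric coverage problems. In: ESA (2018). arXiv:1607.06665
\bibitem{Collins} Collins, G.E.: Quantifier elimination for real closed fields by cylindrical algebraic decomposition. In: Automata Theory and Formal Languages, LNCS 33 (1975)
\bibitem{DKP} Davydov, I., Kochetov, Y., Plyasunov, A.: On the complexity of the $(r|p)$-centroid problem in the plane. TOP 22 (2014)
\bibitem{Drezner} Drezner, Z.: Competitive location strategies for two facilities. Reg. Sci. Urban Econ. 12 (1982)
\bibitem{EHM} Erickson, J., van der Hoog, I., Miltzow, T.: Smoothing the gap between NP and $\ER$. In: FOCS (2020)
\bibitem{Fred} Frederickson, G.N.: Fast algorithms for shortest paths in planar graphs, with applications. SIAM J. Comput. 16 (1987)
\bibitem{GV} Grigor'ev, D.Yu., Vorobjov, N.N.: Solving systems of polynomial inequalities in subexponential time. J. Symbolic Comput. 5 (1988)
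\bibitem{Hakimi83} Hakimi, S.L.: On locating new facilities in a competitive environment. Eur. J. Oper. Res. 12 (1983)
\bibitem{Hakimi90} Hakimi, S.L.: Locations with spatial interactions: competitive locations and games. In: Discrete Location Theory. Wiley (1990)
\bibitem{HMMP} Hamm, T., Meijer, L., Miltzow, T., Patro, S.: Oracle separations for $\mathbb{R}$PH. arXiv:2502.09279
\bibitem{HP} Har-Peled, S.: A simple proof of the existence of a planar separator. arXiv:1105.0103
\bibitem{Hotelling} Hotelling, H.: Stability in competition. Econ. J. 39 (1929)
\bibitem{Licht} Lichtenstein, D.: Planar formulae and their uses. SIAM J. Comput. 11 (1982)
\bibitem{MTTV} Miller, G.L., Teng, S.-H., Thurston, W., Vavasis, S.A.: Separators for sphere-packings and nearest neighbor graphs. J. ACM 44 (1997)
\bibitem{MS} Miltzow, T., Schmiermann, R.F.: On classifying continuous constraint satisfaction problems. In: FOCS (2021)
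\bibitem{MR} Mustafa, N.H., Ray, S.: Improved results on geometric hitting set problems. Discrete Comput. Geom. 44 (2010)
\bibitem{SS} Schaefer, M., \v{S}tefankovi\v{c}, D.: Fixed points, Nash equilibria, and the existential theory of the reals. Theory Comput. Syst. 60 (2017)
\bibitem{SW} Spoerhase, J., Wirth, H.-C.: $(r,p)$-centroid problems on paths and trees. Theor. Comput. Sci. 410 (2009)
\bibitem{Tam} Tamassia, R.: On embedding a graph in the grid with the minimum number of bends. SIAM J. Comput. 16 (1987)
\bibitem{YLL} Yu, H.-I, Lin, T.-C., Lee, D.T.: The $(1|1)$-centroid problem on the plane concerning distance constraints. In: ISAAC (2016). arXiv:1608.03680
\end{thebibliography}

\end{document}
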